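\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\sc Proof. }}{{\hfill $\Box$}\par\vskip2\parsep}
\newenvironment{pfof}[1]{\par\vskip2\parsep\noindent{\sc Proof of\ #1. }}{{\hfill $\Box$}\par\vskip2\parsep}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{{\bf P}}
\newcommand{\expe}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\haus}{{\mathcal H}}
\newcommand{\se}{{\mathcal E}}
\newcommand{\exc}{\mathrm{Exc}}
\newcommand{\qv}[1]{\langle #1\rangle}

\title{The Optimal Rate of Escape for Dynamical Random Walk on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffman proved that dynamical simple random walk $\{S_n(t)\}$ on $\Z^2$ has exceptional times $t$ at which it never returns to the origin. We determine how fast the walk can escape at such times. Almost surely there is a $t$ with $|S_n(t)|\ge n^{1/2-a/\sqrt{\ln n}}$ for all $n\ge2$ if and only if $a\ge1$, and the set of these times has dimension $1-a^{-2}$. We also give a necessary and sufficient test for rates in the critical window. It is expressed through a first order differential equation.
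\end{abstract}

\section{Introduction}

In a dynamical random walk on $\Z^2$ each step is resampled at rate one, independently of the other steps. At any given time one sees a simple random walk, which is recurrent. Hoffman \cite{H} showed that there are nevertheless random times at which the walk never comes back to the origin, and that these times form a set of dimension one. We find the fastest rate at which the walk can leave the origin at such a time.

To define the model, let $\{X_n(t)\}_{t\ge0}$, $n\ge1$, be independent processes. Each starts at a uniform element of $\{(\pm1,0),(0,\pm1)\}$ and takes a fresh uniform value at every ring of its own rate one Poisson clock. Put $S_n(t)=X_1(t)+\dots+X_n(t)$. For $a>0$ and for a function $h$ define
\begin{align*}
\exc_a&=\{t\ge0:\ |S_n(t)|\ge n^{1/2-a/\sqrt{\ln n}}\text{ for all }n\ge2\},\\
\exc(h)&=\{t\ge0:\ |S_n(t)|\ge \sqrt n\,e^{-h(\ln n)}\text{ for all large }n\}.
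\end{align*}
We write $u$ for the argument of $h$. Thus $\exc_a\subset\exc(a\sqrt u)$.

\begin{thm}\label{main}
If $a<1$ then $\exc_a$ is a.s.\ empty. If $a\ge1$ then a.s.\ $\exc_a$ is nonempty and has Hausdorff dimension $1-a^{-2}$. The same statements hold for $\exc(a\sqrt u)$.
\end{thm}

Since there are exceptional times at $a=1$, one can ask for a finer criterion. Say that $h$ {\bf passes the test} if there is a $C^1$ function $x$ such that
\begin{equation}\label{test}
x'(u)>0\quad\text{and}\quad h(u)\ge x(u)+\frac1{8x'(u)}\qquad\text{for all large }u.
\end{equation}
Otherwise $h$ {\bf fails}. For example $\sqrt u$ passes, with $x=\sqrt u/2$.

\begin{thm}\label{criterion}
Let $h$ be continuous and nondecreasing, and suppose that $h(u)/\sqrt u$ has a limit in $[0,\infty]$. If $h$ passes the test then $\exc(h)\ne\emptyset$ a.s. If $h$ fails then $\exc(h)=\emptyset$ a.s.
\end{thm}

\begin{cor}\label{second}
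The probability that there is a $t$ with
$$|S_n(t)|\ge\sqrt n\,\exp\left(-\sqrt{\ln n}+\frac{b\sqrt{\ln n}}{(\ln\ln n)^2}\right)\quad\text{for all large }n$$
is one if $b\le1/2$ and zero if $b>1/2$.
\end{cor}

\begin{remark}
For continuous $h$, passing the test means that $x'=1/(8(h-x))$ has a solution that stays below $h$ on a half line. With $u=16s$ this is the backward Loewner equation $dx/ds=-2/(x-h)$, and the critical function is $4\sqrt s$. The same constant $4$ appears in Lind's theorem on Loewner slits \cite{lind}. Real solutions of the Loewner equation are also studied in \cite{zz}. We use no results from that theory. We make no claim about the test when $h(u)/\sqrt u$ does not converge.
\end{remark}

The model is due to Benjamini, H\"aggstr\"om, Peres and Steif \cite{ds}, whose conjecture was proved in \cite{H}. The best earlier rate that we know of is $n^{1/2-1/(\log n)^{1/4+\epsilon}}$, which is stated in Remark 1 of \cite{H}. Theorem \ref{main} replaces the power $1/4$ of the logarithm by $1/2$ and gives the sharp constant. Letting $a\to\infty$ recovers the main theorem of \cite{H}. Amir and Hoffman \cite{AH} found times of a different kind, when the origin is visited finitely often but its neighbors are visited infinitely often. Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{klm} studied upper envelopes of dynamical walks on the line and proved a weak invariance principle. Rates of escape for slices of the Brownian sheet in dimension at least three are treated in \cite{slices}.

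The closest analogue of our problem is in the work of Adelman, Burdzy and Pemantle \cite{abp}. They ask whether Brownian motion in $\R^3$ avoids a thorn, pointing in a random direction, whose width at distance $z$ is $ze^{-h(\ln z)}$. Under regularity assumptions they show that it does if $\int^\infty h(u)^{-2}du<\infty$, and that it does not if $h=c\sqrt u$ with $c$ small. So the order $\sqrt u$ is suggested by their paper. The functions considered here lie in the gap between those two conditions.

From \cite{H} we take the plan of cutting the walk into long stretches, computing a second moment, and finishing with the ergodic theorem. We truncate the second moment at every scale. This idea is familiar from work on cover times \cite{dprz} and on multiplicative chaos \cite{ber}.

\section{Outline}

We first pass to a Gaussian model, the Ornstein--Uhlenbeck process on Wiener space. Let $W(s,t)$, $s\ge0$, $t\in[0,1]$, be the continuous centered Gaussian field in $\R^2$ whose two coordinates are independent with covariance $\min(s,s')e^{-|t-t'|}$. Set
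$$\xi_t(u)=e^{-u/2}W(e^u,t),\qquad Z_t(u)=-\ln|\xi_t(u)|,$$
and let $\F_u$ be generated by $\{W(s,t):s\le e^u,\ t\in[0,1]\}$. The field $\xi$ is stationary in $u$. For fixed $t$ we have $d\xi_t=dB_t-\frac12\xi_t\,du$, where $B_t$ is a planar Brownian motion. By It\^o's formula
\begin{equation}\label{sde}
dZ_t=dN_t+\tfrac12du,\qquad d\qv{N_t}=e^{2Z_t}du,\qquad |d\qv{N_t,N_{t'}}|\le\frac{du}{|\xi_t||\xi_{t'}|},
\end{equation}
where $N_t=-\int|\xi_t|^{-2}\xi_t\cdot dB_t$ is a local martingale. Define
$$T(h)=\{t\in[0,1]:\ Z_t(u)\le h(u)\text{ for all large }u\}.$$

\begin{lemma}\label{couple}
The walk and $W$ can be coupled so that a.s., for every nondecreasing $h$ with $h(u)=O(\sqrt u)$,
$$T(h-1)\subset\exc(h)\cap[0,1]\subset T(h).$$
\end{lemma}

Write $\haus^\alpha$ for Hausdorff measure, so that $\haus^0$ is counting measure. In the two main lemmas $h$ is continuous and nondecreasing with $h(u)\sim\sqrt u$. We also fix $a\ge1$ and put $\sigma=a^{-2}$ and $H=ah$.

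\begin{lemma}\label{exist}
If $h$ passes the test then $\haus^{1-\sigma}(T(H))>0$ with positive probability.
\end{lemma}

\begin{lemma}\label{none}
If $h$ fails the test then $\haus^{1-\sigma}(T(H))=0$ a.s.
\end{lemma}

Here is the heuristic behind these lemmas. One can keep $Z_t$ below a level $L$ by giving it the drift $(\phi'/\phi)(Z_t)\,d\qv{N_t}$, where $\phi$ decreases from $\phi(0)=1$ to $\phi(L)=0$. This costs entropy $\frac12\int_0^L(\phi')^2$ per unit of $u$. The part of the cost that is paid below level $\ell$ is shared by all times within $e^{-2\ell}$ of $t$. So for every $\ell$ that part, integrated over $u$, must be at most $2\ell$. The linear $\phi$ has the smallest total cost, but it spends too much at low levels. For $L=a\sqrt u$ the best choice is $\phi(z)=1-z^2/L^2$, which costs $2\ell/a^2$ below level $\ell$. For a general $h$ the differential equation produces the best $\phi$. When the equation has no global solution it produces instead a weighted average of the constraints that cannot be met.

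Section \ref{seccouple} proves Lemma \ref{couple} and Section \ref{secode} studies the differential equation. Lemmas \ref{exist} and \ref{none} are proved in Sections \ref{secexist} and \ref{secnone}. The theorems are deduced in the last section.

Throughout, $\gamma=1/100$, $u_i=i^4$ and $J_i=[u_i,u_{i+1}]$. The length $|J_i|$ is of order $i^3$. We write $\se(Y)=\exp(Y-\qv Y/2)$ for a continuous local martingale $Y$. The letters $c$ and $C$ denote positive constants that may depend on $h$ and $a$ and may change from one use to the next. Stochastic integrals that depend on $t$ are taken in jointly measurable versions.

\section{Standard bounds and the proof of Lemma \ref{couple}}\label{seccouple}

Let $\omega(\delta)=\sqrt{\delta\ln(e/\delta)}$. For a function $F$ on $I\times[0,1]$ put
$$\|F\|_I=\sup_{s\in I,\,t}|F(s,t)|+\sup_{s\in I,\,t\ne t'}\frac{|F(s,t)-F(s,t')|}{\omega(|t-t'|)}.$$
Dudley's modulus of continuity and Gaussian concentration (see \cite{at}) give
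\begin{equation}\label{gauss}
\prob(\|W\|_{[0,1]}>r)\le Ce^{-cr^2},\qquad \prob(\|\xi\|_{[u,u+1]}>r)\le Ce^{-cr^2}.
\end{equation}
By Borel--Cantelli, a.s.
\begin{equation}\label{modulus}
\|\xi\|_{[0,u]}\le u\quad\text{for all large }u.
\end{equation}
The first of the following three standard facts is Khasminskii's lemma.

\begin{lemma}\label{standard}
\begin{enumerate}
\item[(a)] Let $A$ be continuous, adapted and nondecreasing with $A_0=0$. If $\expe(A_\infty-A_\tau|\F_\tau)\le\mu$ for all stopping times $\tau$, then $\prob(A_\infty\ge r)\le2^{1-r/(2\mu)}$.
\item[(b)] Let $A_i\in[0,b_i]$ be adapted to a filtration $\{{\mathcal G}_i\}$, with $\expe(A_i|{\mathcal G}_{i-1})\le\mu_i$. Then for $\lambda>0$
$$\expe\exp\Big(\lambda\sum A_i\Big)\le\exp\Big(\sum\mu_i(e^{\lambda b_i}-1)/b_i\Big).$$
\item[(c)] Let $Y$ be a continuous martingale with bounded bracket, and suppose $\qv Y_{u'}-\qv Y_u\le b$. If $d\Q=\se(Y)_\infty\,d\prob$ and $F\ge0$ is $\F_{u'}$-measurable, then $\expe_\Q(F|\F_u)\le e^{b/2}\expe(F^2|\F_u)^{1/2}$.
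\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Markov's inequality shows that each further increase of $A$ by $2\mu$ has conditional probability at most $1/2$. For (b), use $e^{\lambda y}\le1+y(e^{\lambda b}-1)/b$ on $[0,b]$. For (c), use Cauchy--Schwarz and $\se(Y)^2=\se(2Y)e^{\qv Y}$.
\end{proof}

We also need Yurinskii's coupling, in the form of Theorem 10 in Chapter 10 of \cite{pollard}. Let $\Sigma$ be a sum of independent centered vectors in $\R^d$ whose third absolute moments add up to $\beta$. Let $\delta>0$ and $\Delta=\beta d\delta^{-3}$. Then $\Sigma$ can be coupled with a centered Gaussian vector $\Sigma'$ of the same covariance so that
$$\prob(|\Sigma-\Sigma'|>3\delta)\le C_0\Delta(1+|\ln\Delta|/d),$$
where $C_0$ is universal.

\begin{pfof}{Lemma \ref{couple}}
Let $\Lambda_j=\{n:(j-1)^{20}<n\le j^{20}\}$, so that $|\Lambda_j|\le20j^{19}$. The processes
$$\Sigma_j(t)=\sqrt2\sum_{n\in\Lambda_j}X_n(t)\quad\text{and}\quad\Sigma_j'(t)=W(j^{20},t)-W((j-1)^{20},t)$$
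have the same covariance. Apply Yurinskii's coupling to their values on the grid $j^{-2}\Z\cap[0,1]$. Here $d\asymp j^2$ and $\beta\asymp j^{22}$, so $\delta=j^{8.5}$ gives $\Delta\asymp j^{-3/2}$. Do this independently for each $j$, and fill in the rest of the walk and of $W$ from their conditional laws. Almost surely, for all large $j$, we have $|\Sigma_j-\Sigma_j'|\le3j^{8.5}$ on the grid.

Except with summable probability, the clocks in $\Lambda_j$ ring at most $40j^{17}$ times in each cell of the grid. Condition on such clocks. An increment of $\Sigma_j$ inside a cell is then a sum of at most $40j^{17}$ independent bounded centered terms. A partial sum of the $X_n(t)$ over an initial segment of $\Lambda_j$ is a sum of at most $20j^{19}$ such terms. There are only polynomially many different sums of either kind. By Hoeffding's inequality, a.s.\ for all large $j$, those of the first kind are $O(j^{8.5}\ln j)$ and those of the second kind are $O(j^{9.5}\ln j)$. The corresponding increments of $W$ obey the same bounds, by scaling and (\ref{gauss}).

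Adding the errors from all blocks, we get a.s.
$$\sup_{t\in[0,1]}\ \sup_{n\le s\le n+1}|\sqrt2\,S_n(t)-W(s,t)|=O(n^{0.48}).$$
This is of smaller order than $\sqrt n\,e^{-h(\ln n)}$. Since $1<\sqrt2<e$ and $h$ is nondecreasing, both inclusions follow.
\end{pfof}

\section{The differential equation}\label{secode}

Our probabilistic estimates have errors that are smaller than the main terms by a power of $u$. We first show that such errors cannot change the outcome of the test. For $\eta\in\{-1,0,1\}$ and $u>1$ consider
\begin{equation}\label{ode}
x'(u)=\frac{1+\eta u^{-\gamma}}{8(h(u)-x(u))},\qquad x(u)<h(u).
\end{equation}
A solution is {\bf global} if it exists on a half line. A supersolution satisfies (\ref{ode}) with $\ge$ in place of $=$. A solution that starts at or below a global supersolution stays there, and so is global. Hence $h$ passes the test if and only if (\ref{ode}) with $\eta=0$ has a global solution.

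\begin{lemma}\label{stable}
Let $h$ be continuous with $h(u)\sim\sqrt u$.
\begin{enumerate}
\item[(a)] Every global solution of (\ref{ode}) satisfies $x(u)\sim\sqrt u/2$.
\item[(b)] If $h$ passes and $u_-$ is large, the solution with $\eta=1$ and $x(u_-)=0$ is global.
\item[(c)] If $h$ fails, no solution with $\eta=-1$ is global.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=x/\sqrt u$. Then $-o(1)\le r\le1+o(1)$ and
$$ur'=\frac{1+o(1)}{8(h/\sqrt u-r)}-\frac r2,\qquad\text{while}\qquad\frac1{8(1-r)}-\frac r2=\frac{(1-2r)^2}{8(1-r)}.$$
So for each $\delta>0$ there is $c_\delta>0$ such that $ur'\ge c_\delta$ whenever $u$ is large and $|r-1/2|\ge\delta$. As $r$ is bounded, this forces $r\to1/2$, which is (a).

Now let $x$ be a global solution with $\eta=0$ or $\eta=-1$, and put $y=u^{(1-\gamma)/2}$. By (a) we have $h-x\sim\sqrt u/2$. Also $u^{-1/2-\gamma}=o(y/u)$. Therefore
\begin{align*}
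(x-y)'&=\frac1{8(h-x)}-\Big(\frac{1-\gamma}2+o(1)\Big)\frac yu,\\
\frac{1+u^{-\gamma}}{8(h-x+y)}&=\frac1{8(h-x)}-\Big(\frac12+o(1)\Big)\frac yu.
\end{align*}
Thus for large $u$ the function $x-y$ is a positive supersolution for $\eta=1$, and hence also for $\eta=0$. This proves (b) and (c).
\end{proof}

Next we turn a solution into a weight on the levels of $Z$. Let $x$ solve (\ref{ode}) on $[u_-,u_+]$ or on $[u_-,\infty)$, with $x(u_-)=0$. Set
$$k(u)=a^2(1+\eta u^{-\gamma}),\qquad G=H-ax,\qquad p(u)=\exp\int_{u_-}^u\frac{k}{8G^2}.$$
For $z\ge0$ let $v(z)$ be the value of $p$ at the first $u\ge u_-$ with $H(u)\ge z$. If the interval is bounded, we use this rule for $z\le H(u_+)$ and put $v(z)=p(u_+)$ for $z>H(u_+)$. Then $v$ is nondecreasing and equals $1$ on $[0,H(u_-)]$. Let $V(z)=\int_0^zv$.

\begin{lemma}\label{weight}
For $u$ in the interval on which $x$ is given,
\begin{equation}\label{ident}
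V(H(u))=p(u)G(u),\qquad\int_0^{H(u)}\frac{dz}{v(z)}=\frac{G(u)}{p(u)}+\int_{u_-}^u\frac{k(s)\,ds}{4V(H(s))}.
\end{equation}
If $G\ge H/K$ on this interval, then for $0<z\le z'$
\begin{equation}\label{doubling}
V(z)\le zv(z)\le KV(z),\quad \frac{V(z')}{V(z)}\le\Big(\frac{z'}z\Big)^K,\quad\frac{v(z')}{v(z)}\le K\Big(\frac{z'}z\Big)^K.
\end{equation}
\end{lemma}

\begin{proof}
We have $dG=dH-k\,du/(8G)$. Hence
$$d(pG)=p\,dH,\qquad d(G/p)=\frac{dH}p-\frac{k\,du}{4pG}.$$
Integrating these from $u_-$, where $G=H$ and $p=1$, gives (\ref{ident}).

The bound $zv\le KV$ is trivial for $z\le H(u_-)$. For $z$ in the range of $H$ it follows from the first identity in (\ref{ident}). It persists beyond $H(u_+)$ because $v$ is constant there. The other bounds follow from this one and the monotonicity of $v$.
\end{proof}

\section{Proof of Lemma \ref{exist}}\label{secexist}

Fix a global solution as in Lemma \ref{stable}(b), with its functions $k,G,p,v,V$. Since $G\sim a\sqrt u/2$, the bounds (\ref{doubling}) hold for some $K$, and $p'/p\sim1/(2u)$. For large $i$ define
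$$L_i=H(u_i)-1/i,\qquad z_i=i^{3/2},\qquad b_i=i^{5/4}.$$
Then $L_i\asymp i^2$ and $L_i-L_{i-1}\ge i^{-2}$. For $z<L_i$ let
$$\phi_i(z)=\frac{V(L_i)-V(z\vee z_i)}{V(L_i)-V(z_i)},\qquad\theta_i(z)=\frac{\phi_i'(z)}{\phi_i(z)}=-\frac{v(z)\one_{z>z_i}}{V(L_i)-V(z)}.$$
The function $\phi_i$ is concave. With (\ref{doubling}) this gives, for $0\le z<L_i$,
\begin{gather}
\frac{L_i-z}{L_i}\le\phi_i(z)\le C\frac{L_i-z}{L_i},\qquad\frac c{L_i}\one_{z\ge L_i/4}\le|\phi_i'(z)|\le\frac C{L_i},\label{phi}\\
i^{-C}\one_{z>z_i}\le|\theta_i(z)|\le\frac1{L_i-z}.\label{theta}
\end{gather}
The following quantity $\mu_i(\ell)$ will bound the entropy spent during $J_i$ below level $\ell$:
$$w_i(\ell)=\int_0^{\ell\wedge L_i}\phi_i'(z)^2dz,\qquad\mu_i(\ell)=\tfrac12(1+i^{-1/2})|J_i|\,w_i(\ell).$$

\begin{lemma}\label{cost}
Fix a large $m_0$. For all large $\ell$ we have $\sum_{i\ge m_0}\mu_i(\ell)\le2\sigma\ell-c\ell^{0.98}$.
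\end{lemma}

\begin{proof}
The sum equals $\int_0^\ell\rho(z)dz$, where
$$\rho(z)=\tfrac12\sum_{i\ge m_0:\,L_i>z}(1+i^{-1/2})|J_i|\,\phi_i'(z)^2.$$
Let $j$ be the first index in this sum. For large $z$ we have $j\asymp\sqrt z$. By (\ref{doubling}) and (\ref{ident}), for $u\in J_{i-1}$,
$$V(L_i)-V(z_i)\ge(1-Ci^{-1/2})V(H(u_i))\ge(1-Ci^{-1/2})p(u)G(u).$$
Also $|J_i|\le(1+C/i)|J_{i-1}|$ and $v(z)\le p(u_j)\le(1+C/j)p(u_{j-1})$. Using $(p^{-2})'=-k/(4p^2G^2)$ we get
$$\rho(z)\le\frac{1+Cj^{-1/2}}2\int_{u_{j-1}}^\infty\frac{p(u_{j-1})^2}{p(u)^2G(u)^2}\,du=2(1+Cj^{-1/2})\int_{u_{j-1}}^\infty\frac{\pi(du)}{k(u)}.$$
Here $\pi$ is the probability measure with $\pi([u,\infty))=p(u_{j-1})^2/p(u)^2$ for $u\ge u_{j-1}$. It gives mass at least $c$ to $[u_{j-1},2u_{j-1}]$, and $1/k=\sigma/(1+u^{-\gamma})$. Thus $\rho$ is bounded, and for large $z$
$$\rho(z)\le2\sigma(1+Cj^{-1/2})(1-cj^{-4\gamma})\le2\sigma-cz^{-2\gamma}.$$
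Integrating proves the lemma.
\end{proof}

Let $m>m_0$ be large. We now define a change of measure for each $t$, and omit $t$ from the notation while it is fixed. If $|Z(u_m)|\ge m-1$, put $\zeta=u_m$. Otherwise let $\zeta$ be the first $u>u_m$ at which, for the $i$ with $u_i<u\le u_{i+1}$, one of the following holds:
\begin{enumerate}
\item $Z(u)=-i$,
\item $Z(u)=L_i-i^{-4}$,
\item $\int_{u_i}^u\theta_i(Z)^2\,d\qv N=b_i$.
\end{enumerate}
Let $\theta(u)=\theta_i(Z(u))$ if $u\in[u_i,u_{i+1})$ and $u_m\le u<\zeta$, and let $\theta(u)=0$ at all other times. On $[u_i,u_{i+1})$ we have $|\theta|\le i^4$, and $\int_{J_i}\theta^2d\qv N\le b_i$.

Fix $n>m$ and let $M$ be the value of $\se(\int\theta\,dN)$ at time $u_n$. Define $M^{\le\ell}$ and $M^{>\ell}$ in the same way from $\theta\one_{Z\le\ell}$ and $\theta\one_{Z>\ell}$. Then $M=M^{\le\ell}M^{>\ell}$ and $\expe M=1$. Let $d\Q=M\,d\prob$ and
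$$E_n=\{\zeta>u_n\}\cap\{\ln M^{\le\ell}\le2\sigma\ell-\ell^{0.97}\text{ for all integers }\ell>z_m\}.$$

\begin{lemma}\label{one}
If $m$ is large enough then $\Q(E_n)\ge1/2$ for all $n>m$.
\end{lemma}

\begin{proof}
By Girsanov's theorem $\tilde N=N-\int\theta\,d\qv N$ is a local martingale under $\Q$ up to time $u_n$. Let $m\le i<n$. By (\ref{sde}) and (\ref{theta}), the time that $Z$ spends above $z_i$ during $J_i$ and before $\zeta$ is at most $e^{-2z_i}i^Cb_i\le e^{-i}$.

Let $g$ be a nondecreasing function on $[-i,L_i-i^{-4}]$ that has a Lipschitz derivative and is linear on $[-i,z_i]$. Let $\tau$ be a stopping time with values in $J_i$, and put $\tau'=\zeta\wedge u_{i+1}$. We have $\frac12g''+\theta_ig'=(\phi_i^2g')'/(2\phi_i^2)$. So It\^o's formula gives, on $\{\tau<\zeta\}$,
\begin{multline}\label{ito}
\expe_\Q\Big(g(Z(\tau'))-g(Z(\tau))-\int_\tau^{\tau'}\frac{(\phi_i^2g')'}{2\phi_i^2}(Z)\,d\qv N\,\Big|\,\F_\tau\Big)\\
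\le\tfrac12|J_i|\,g'(0)+e^{-i}\sup g'.
\end{multline}

First take
$$g'(z)=\phi_i(z)^{-2}\int_z^{L_i}\phi_i'(y)^2\one_{y\le\ell}\,dy,$$
so that $g'(0)=w_i(\ell)$. We claim that $g'(z)\le Cw_i(\ell)L_i/(L_i-z)$ for $z\ge0$. For $z\le L_i/2$ this holds because $\phi_i(z)\ge1/2$. For $z>L_i/2$ we may assume $\ell>L_i/2$, and then (\ref{phi}) gives $w_i(\ell)\ge c/L_i$ and $g'(z)\le C/(L_i-z)$. It follows that $\sup g'\le Ci^6w_i(\ell)$ and that the oscillation of $g$ is at most $Cw_i(\ell)\,i^2\ln i$. So (\ref{ito}) yields
\begin{equation}\label{mean}
\expe_\Q\Big(\frac12\int_\tau^{u_{i+1}}\theta^2\one_{Z\le\ell}\,d\qv N\,\Big|\,\F_\tau\Big)\le\mu_i(\ell).
\end{equation}

Now we bound the $\Q$-probability that $\zeta\in(u_i,u_{i+1}]$ for each of the three possible reasons. On $\{\zeta>u_i\}$ we have
$$-(i-1)<Z(u_i)<L_i-i^{-2}.$$

For the first reason to apply, $\xi(u)-e^{-(u-u_i)/2}\xi(u_i)$ must exceed $e^i/2$ in norm somewhere in $J_i$. Under $\prob$ this event is independent of $\F_{u_i}$, and by (\ref{gauss}) it has probability at most $Ci^3\exp(-ce^{2i})$. By Lemma \ref{standard}(c) its $\Q$-probability is at most $C/i^2$.

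For the second reason, use (\ref{ito}) with $\tau=u_i$ and $g(z)=\int_{-i}^z\phi_i^{-2}$. By (\ref{phi}) we have $g(Z(u_i))\le Ci^6$, $\sup g'\le Ci^{12}$ and $g(L_i-i^{-4})\ge ci^8$. As $g\ge0$, the probability is at most $C/i^2$.

For the third reason, note that $\mu_i(\infty)\le Ci$. By (\ref{mean}) and Lemma \ref{standard}(a) the probability is at most $2^{1-ci^{1/4}}$.

Finally $\Q(\zeta=u_m)=\prob(|Z(u_m)|\ge m-1)\to0$ as $m\to\infty$. Summing over $i$ gives $\Q(\zeta\le u_n)\le1/4$ when $m$ is large.

It remains to bound $M^{\le\ell}$. Write $\ln M^{\le\ell}=Y+A$, where
$$Y=\int_{u_m}^{u_n}\theta\one_{Z\le\ell}\,d\tilde N,\qquad A=\sum_{i=m}^{n-1}A_i,\qquad A_i=\frac12\int_{J_i}\theta^2\one_{Z\le\ell}\,d\qv N.$$
The term $A_i$ vanishes unless $z_i<\ell$, and in that case $A_i\le b_i\le\ell^{5/6}$. Apply Lemma \ref{standard}(b) with $\lambda=\ell^{-11/12}$ and (\ref{mean}). This gives
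$$\Q\Big(A>(1+\ell^{-1/12})\sum_{i\ge m}\mu_i(\ell)+\ell^{23/24}\Big)\le\exp(-\ell^{1/24}).$$
Since $\qv Y=2A$, we have $\expe_\Q e^{\lambda Y-\lambda^2A}\le1$ for every $\lambda$. Taking $\lambda=\ell^{-1/2}$ gives
$$\Q(Y>\ell^{-1/2}A+\ell^{3/4})\le\exp(-\ell^{1/4}).$$
Outside these two events Lemma \ref{cost} shows that, for large $\ell$,
$$\ln M^{\le\ell}\le2\sigma\ell-c\ell^{0.98}+C\ell^{23/24}\le2\sigma\ell-\ell^{0.97}.$$
The exceptional probabilities, summed over $\ell>z_m$, are less than $1/4$ when $m$ is large.
\end{proof}

Fix such an $m$. In the rest of this section constants may depend on $m$ but not on $n$.

\begin{lemma}\label{two}
If $\ell\ge1$ is an integer and $e^{-2\ell}<|t-t'|\le e^{-2\ell+2}$, then
$$\expe\big(M(t)M(t')\one_{E_n(t)\cap E_n(t')}\big)\le C\exp(2\sigma\ell-\tfrac12\ell^{0.97}).$$
\end{lemma}

\begin{proof}
Let $\ell'=\ell+\lceil\ell^{0.9}\rceil$. On $E_n(t)$ we have $M^{\le\ell'}(t)\le C\exp(2\sigma\ell-\frac12\ell^{0.97})$. (If $\ell'\le z_m$ then $M^{\le\ell'}(t)=1$.) So it is enough to prove that $\expe(M^{>\ell'}(t)M(t'))\le C$.

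Write $M^{>\ell'}(t)=\se(Y)$ and $M(t')=\se(Y')$, where $Y$ and $Y'$ are the defining stochastic integrals, stopped at $u_n$. Let $d\hat\Q=\se(Y+Y')\,d\prob$ and $D_i=\int_{J_i}|d\qv{Y,Y'}|$. Then
$$\expe\big(\se(Y)\se(Y')\big)=\expe_{\hat\Q}\,e^{\qv{Y,Y'}}\le\expe_{\hat\Q}\exp\Big(\sum_iD_i\Big).$$
By the Kunita--Watanabe inequality $D_i\le b_i$. By (\ref{sde}) we also have
$$D_i\le i^8\int_{J_i}\frac{\one\{|\xi_t|<e^{-(\ell'\vee z_i)}\}}{|\xi_t||\xi_{t'}|}\,du.$$
Let $u\in J_i$. Under $\prob$ and given $\F_{u_{i-1}}$, the vector $\xi_t(u)$ is Gaussian with density at most $C$. Given $\xi_t(u)$ as well, $\xi_{t'}(u)$ is Gaussian with covariance at least $c|t-t'|$ times the identity. So the conditional mean of $1/|\xi_{t'}(u)|$ is at most $Ce^\ell$. Considering the cases $z_i\le2\ell$ and $z_i>2\ell$ shows that $(\ell'\vee z_i)-\ell\ge\frac12z_i^{0.9}$. Therefore
$$\expe(D_i|\F_{u_{i-1}})\le Ci^{11}e^{\ell-(\ell'\vee z_i)}\le Ci^{11}\exp(-\tfrac12i^{1.35}).$$

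The bracket of $Y+Y'$ grows by at most $8b_i$ on $J_{i-1}\cup J_i$, and $D_i^2\le b_iD_i$. By Lemma \ref{standard}(c),
$$\expe_{\hat\Q}(D_i|\F_{u_{i-1}})\le Ci^7\exp(4b_i-\tfrac14i^{1.35}).$$
As $b_i=i^{1.25}$, the right side is summable even after multiplication by $e^{2b_i}$. Apply Lemma \ref{standard}(b) with $\lambda=2$ to the even and the odd indices separately. Cauchy--Schwarz then gives $\expe_{\hat\Q}\exp(\sum D_i)\le C$.
\end{proof}

\begin{pfof}{Lemma \ref{exist}}
Let $\nu_n$ be the random measure on $[0,1]$ with density $M(t)\one_{E_n(t)}$. By Lemma \ref{one} its expected mass is at least $1/2$. By Lemma \ref{two},
$$\expe\iint\frac{\nu_n(dt)\,\nu_n(dt')}{|t-t'|^{1-\sigma}}\le C\sum_{\ell\ge1}e^{-2\ell}e^{2(1-\sigma)\ell}e^{2\sigma\ell-\ell^{0.97}/2}\le C.$$
The double integral, the $(1-\sigma)$-energy of $\nu_n$, is at least the square of the mass. So by the Paley--Zygmund and Markov inequalities, with probability at least $c$ the measure $\nu_n$ has mass at least $1/4$ and energy at most $C$. With probability at least $c$ this happens for infinitely many $n$. In that case some subsequence converges weakly to a nonzero measure $\nu$ of finite energy.

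The measure $\nu_n$ is carried by the closed set
$$\{t:\ |\xi_t(u)|\ge e^{-H(u)}\text{ for all }u\in[u_m,u_n]\}.$$
These sets decrease in $n$. Hence $\nu$ is carried by their intersection, which lies in $T(H)$. A set that carries a nonzero measure of finite $(1-\sigma)$-energy has positive $\haus^{1-\sigma}$ measure.
\end{pfof}

\section{Proof of Lemma \ref{none}}\label{secnone}

In this section $m$ is large, most objects depend on $m$, and constants do not. The symbols $n$, $L_i$, $D_i$ and $\theta_i$ are defined afresh.

Solve (\ref{ode}) with $\eta=-1$, $u_-=u_m$ and $x(u_m)=0$. By Lemma \ref{stable}(c) the solution is not global, so there is a first time $u_+$ at which $H-ax=H/20$. Let $v$ and $V$ be built from the solution on $[u_m,u_+]$. Then (\ref{doubling}) holds with $K=20$. Set
$$\bar u=\tfrac{21}{20}u_+,\qquad R=\lceil H(\bar u)\rceil,\qquad I(\kappa)=\int_{u_m}^{\bar u}\frac{u^{-\kappa}\,du}{V(H(u))}.$$
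Define $c_\ell=1/v(\ell)-1/v(\ell+1)$ for $1\le\ell<R$, and $c_R=1/v(R)$. These numbers are nonnegative and vanish for $\ell<m$. They are the weights with which we will average the constraints.

\begin{lemma}\label{budget}
$\sum_{\ell=m}^Rc_\ell(2\sigma\ell+\sqrt\ell)\le\frac12I(0)-\frac12I(\gamma)+CI(1/4)$.
\end{lemma}

\begin{proof}
Summation by parts and the monotonicity of $v$ give
$$\sum c_\ell\,\ell\le\int_0^R\frac{dz}{v(z)},\qquad\sum c_\ell\sqrt\ell\le\int_0^R\frac{dz}{\sqrt z\,v(z)}.$$
Write $H_+=H(u_+)$ and $p_+=p(u_+)$. As $H\sim a\sqrt u$, we have $R-H_+\le H_+/20$. So $V(H(u))\le p_+H_+/10$ on $[u_+,\bar u]$, and
$$\int_{u_+}^{\bar u}\frac{k(u)\,du}{4V(H(u))}\ge(1-o(1))\frac{H_+}{8p_+}\ge\frac{H_+}{10p_+}\ge\frac{G(u_+)}{p_+}+\int_{H_+}^R\frac{dz}{v(z)}.$$
Combining this with (\ref{ident}) at $u=u_+$ gives
$$\int_0^R\frac{dz}{v(z)}\le\int_{u_m}^{\bar u}\frac{k(u)\,du}{4V(H(u))}=\frac{I(0)-I(\gamma)}{4\sigma}.$$

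By (\ref{doubling}) we have $V(H(u))\asymp\sqrt u\,v(\sqrt u)$. Thus $I(1/4)$ is comparable to the integral of $1/(\sqrt z\,v(z))$ over $[\sqrt{u_m},\sqrt{\bar u}]$. The endpoints of this interval have ratio at least $1.02$. Moreover $1\le v\le C$ on $[0,2\sqrt{u_m}]$, the integrand is decreasing, and $R\le C\sqrt{\bar u}$. So extending the range of integration to $[0,R]$ costs only a constant factor.
\end{proof}

Let $n$ be the largest integer with $u_n\le\bar u$. For $m\le i<n$ put $L_i=\lceil H(u_{i+1})\rceil$, so that $L_i\asymp i^2$ and $L_i\le R$. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define $v_i$ by
$$\frac1{v_i(z)}=\sum_{\ell=i}^Rc_\ell\,\chi(z-\ell)\quad\text{for }z\le R,\qquad v_i(z)=v(R)\quad\text{for }z\ge R.$$
This function is smooth and nondecreasing. It is constant on $(-\infty,i]$ and agrees with $v$ at all integers $\ell\ge i$. By (\ref{doubling}) we have $|v_i'|+|v_i''|\le Cv_i$. For $z\le L_i+1$ let
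$$D_i(z)=\int_z^{L_i+2}v_i,\qquad\theta_i(z)=-\frac{v_i(z)}{D_i(z)},\qquad f_{i,\ell}(z)=\chi\big(z-(\ell\wedge L_i)\big)\theta_i(z).$$
For larger $z$, including $z=\infty$, let $f_{i,\ell}=0$. We have $|\theta_i|\le1$ and $\theta_i'=\theta_iv_i'/v_i-\theta_i^2$. So $f_{i,\ell}$ and $q_{i,\ell}=f_{i,\ell}'+f_{i,\ell}\theta_i$ are bounded and Lipschitz, with uniform constants. Both vanish for $z\ge\ell+1$.

For $\ell\ge m$ and every $t\in[0,1]$ define, pathwise,
$$Y_\ell(t)=\sum_{\substack{m\le i<n\\ i\le\ell}}\left[\int_{Z_t(u_i)}^{Z_t(u_{i+1})}f_{i,\ell}(z)\,dz-\frac12\int_{J_i}\Big(f_{i,\ell}(Z_t)+q_{i,\ell}(Z_t)e^{2Z_t}\Big)du\right].$$
For fixed $t$, It\^o's formula shows that the $i$th term is a.s.\ equal to
$$\int_{J_i}f_{i,\ell}(Z_t)\,dN_t-\frac12\int_{J_i}(f_{i,\ell}\theta_i)(Z_t)\,d\qv{N_t}.$$
Since $f_{i,\ell}\theta_i\ge f_{i,\ell}^2$, the variable $e^{Y_\ell(t)}$ is at most a stochastic exponential. Hence
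\begin{equation}\label{super}
\expe\,e^{Y_\ell(t)}\le1.
\end{equation}
The next lemma shows that a path which respects the barrier must make one of these variables large.

\begin{lemma}\label{large}
Suppose that $-i\le Z_t(u)\le H(u)$ for all $i\ge m$ and $u\in J_i$. If $m$ is large then $Y_\ell(t)>2\sigma\ell+\sqrt\ell$ for some $\ell\ge m$.
\end{lemma}

\begin{proof}
For $z\le L_i$ we have $\sum_{\ell=i}^Rc_\ell f_{i,\ell}=\theta_i/v_i=-1/D_i$. Consequently, for the same $z$,
$$\sum_{\ell=i}^Rc_\ell\,q_{i,\ell}=\Big(-\frac1{D_i}\Big)'-\frac{\theta_i}{D_i}=0.$$
So the terms containing $e^{2Z_t}$ cancel, and
$$\sum_{\ell=m}^Rc_\ell Y_\ell(t)=\sum_{i=m}^{n-1}\left[\frac12\int_{J_i}\frac{du}{D_i(Z_t)}-\int_{Z_t(u_i)}^{Z_t(u_{i+1})}\frac{dz}{D_i(z)}\right].$$
For $-i\le z\le L_i$ the bounds (\ref{doubling}) give
$$c(L_i+2-z)v(L_i)\le D_i(z)\le2i\,v(L_i)+V(L_i+3)\le(1+C/i)V(L_i).$$
By the lower bound, the second integral in the $i$th term has absolute value at most $C\ln i/v(L_i)\le Ci^2\ln i/V(L_i)$. Thus the $i$th term is at least
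$$(1-i^{-4/5})\frac{|J_i|}{2V(L_i)}\ge\frac12\int_{J_{i+1}}\frac{1-Cu^{-1/5}}{V(H(u))}\,du.$$
Here we used $L_i\le H(u)+1$ for $u\in J_{i+1}$. The intervals $J_{i+1}$ cover $[u_{m+1},\bar u]$. The omitted interval $J_m$ contributes at most $Cm^3/V(H(u_m))\le CI(1/5)$ to $I(0)$. Therefore
$$\sum_{\ell=m}^Rc_\ell Y_\ell(t)\ge\tfrac12I(0)-CI(1/5).$$
If the conclusion were false, Lemma \ref{budget} would give
$$I(\gamma)\le CI(1/5)\le Cu_m^{\gamma-1/5}I(\gamma).$$
This is impossible for large $m$.
\end{proof}

\begin{pfof}{Lemma \ref{none}}
For $\ell\ge m$ cut $[0,1]$ into intervals of length $\delta_\ell=1/\lceil\ell^{30}e^{2\ell}\rceil$. Put
$$O_\ell(t)=\int_0^{u_{\ell+1}}e^{2Z_t}\one_{Z_t\le\ell+2}\,du.$$
Call one of these intervals {\bf bad} if its left endpoint $t'$ satisfies
$$Y_\ell(t')>2\sigma\ell+\sqrt\ell-1\qquad\text{or}\qquad O_\ell(t')>\ell^8.$$

From any starting point, $\xi_{t'}$ has density at most $C/(u\wedge1)$ after time $u$. So the integrand of $O_\ell(t')$ then has mean at most $\min(e^{2\ell+4},C\ell/(u\wedge1))$. By the strong Markov property, Lemma \ref{standard}(a) applies with $\mu=C\ell^5$. Together with (\ref{super}), this shows that an interval is bad with probability at most $Ce^{-2\sigma\ell-\sqrt\ell}$. Let $\Sigma_m$ be the sum of $\delta_\ell^{1-\sigma}$ over all $\ell\ge m$ and all bad intervals of length $\delta_\ell$. Then
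$$\expe\,\Sigma_m\le C\sum_{\ell\ge m}\ell^{30}e^{-\sqrt\ell}\to0.$$
So $\Sigma_m\to0$ a.s.\ along a subsequence.

We next show that, for large $m$, an interval containing a $t$ with $Y_\ell(t)>2\sigma\ell+\sqrt\ell$ is bad. By (\ref{modulus}), a.s.\ for all large $\ell$,
$$|\xi_t(u)-\xi_{t'}(u)|\le\ell^{-10}e^{-\ell}\qquad\text{whenever }u\le u_{\ell+1}\text{ and }|t-t'|\le\delta_\ell.$$
At each such $u$ there are two possibilities. If $Z_t$ and $Z_{t'}$ are both at least $\ell+1$, then $f_{i,\ell}$ and $q_{i,\ell}$ vanish at both points and between them. Otherwise both are at most $\ell+2$ and they differ by at most $C\ell^{-10}$. The Lipschitz bounds therefore give
$$|Y_\ell(t)-Y_\ell(t')|\le C\ell^{-10}\big(\ell+u_{\ell+1}+O_\ell(t')\big).$$
This is at most $1$ when $O_\ell(t')\le\ell^8$, which proves the assertion.

Now let $T_j=\{t\in[0,1]:Z_t(u)\le H(u)\text{ for all }u\ge j\}$. By (\ref{modulus}), for all large $m$ every $t\in T_j$ satisfies the hypothesis of Lemma \ref{large}. So for all large $m$ the bad intervals cover $T_j$, and $\haus^{1-\sigma}(T_j)=0$ a.s. (If $\sigma=1$ then $\Sigma_m$ is the number of bad intervals, and $T_j$ is empty.) Since $T(H)=\bigcup_jT_j$, the lemma follows.
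\end{pfof}

\section{Proof of Theorems \ref{main} and \ref{criterion}}

Let $h_b(u)=\sqrt u\,(1-b/\ln^2u)$. This function is increasing for large $u$. The second half of the following proof is the classical Riccati argument for Kneser's oscillation criterion.

\begin{lemma}\label{kneser}
The function $h_b$ passes the test if and only if $b\le1/2$.
\end{lemma}

\begin{proof}
Put $s=\ln u$ and $x=\frac12\sqrt u\,(1-\rho(s))$, and write a dot for $d/ds$. Then
\begin{equation}\label{rho}
x+\frac1{8x'}=\frac{\sqrt u}2\Big(1-\rho+\frac1{1-\rho-2\dot\rho}\Big).
\end{equation}
For $\rho=1/s+1/(s\ln s)$ the right side equals
$$\sqrt u\,\Big(1+\dot\rho+\frac{\rho^2}2+O(s^{-3})\Big)=\sqrt u\,\Big(1-\frac1{2s^2}-\frac1{2s^2\ln^2s}+O(s^{-3})\Big).$$
So $h_b$ passes when $b\le1/2$.

Suppose that $b>1/2$ and that $x$ is a global solution of (\ref{ode}) with $\eta=0$ and $h=h_b$. By Lemma \ref{stable}(a) we have $\rho\to0$. Setting (\ref{rho}) equal to $h_b$ gives
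$$2\dot\rho=-\frac{\rho^2+2(1-\rho)b/s^2}{1+\rho-2b/s^2}.$$
Thus $r=s\rho$ satisfies, for large $s$,
$$s\dot r=r-(1+o(1))(r^2/2+b)\le-c(1+r^2).$$
This makes $\arctan r$ tend to $-\infty$, which is impossible.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $h$ be continuous and nondecreasing with $h(u)\sim\sqrt u$, and let $a\ge1$. Then $\haus^{1-\sigma}(\exc(ah))$ is a.s.\ positive if $h$ passes the test and a.s.\ zero if $h$ fails.
\end{lemma}

\begin{proof}
If $h$ passes then so does $h-1/a$, since we may subtract $1/a$ from $x$ in (\ref{test}). By Lemmas \ref{exist} and \ref{couple}, the set $\exc(ah)\cap[0,1]$ has positive $\haus^{1-\sigma}$ measure with positive probability. The process $t\mapsto(X_n(t))_{n\ge1}$ is a product of independent stationary mixing processes, so its unit time shift is ergodic. Hence a.s.\ $\exc(ah)\cap[j,j+1]$ has positive measure for some $j$.

If $h$ fails, apply Lemmas \ref{none} and \ref{couple} to each interval $[j,j+1]$.
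\end{proof}

\begin{pfof}{Theorem \ref{criterion} and Corollary \ref{second}}
If $h(u)/\sqrt u\to1$, the theorem is Lemma \ref{dichotomy} with $a=1$. In particular $\exc(h_0)\ne\emptyset$ and $\exc(h_1)=\emptyset$ a.s., by Lemma \ref{kneser}. If the limit exceeds $1$ then $h\ge h_0$ eventually, so $h$ passes and $\exc(h)\ne\emptyset$. If the limit is less than $1$ then $h\le h_1$ eventually, so $h$ fails and $\exc(h)=\emptyset$. The corollary is the case $h=h_b$.
\end{pfof}

\begin{pfof}{Theorem \ref{main}}
For $a<1$ we have just seen that $\exc(a\sqrt u)$ is empty. Let $a\ge1$. For each $a'>a$ we have $a\sqrt u\le a'h_1(u)$ eventually. So Lemma \ref{dichotomy} gives $\dim\exc(a\sqrt u)\le1-(a')^{-2}$ a.s., and we let $a'$ decrease to $a$. As $\exc_a\subset\exc(a\sqrt u)$, it remains to show that $\haus^{1-\sigma}(\exc_a)>0$ a.s.

Let $r(n)=\sqrt n\,e^{-a\sqrt{\ln n}}$. Consider pairs $(m,y)$ such that $y$ can be reached from the origin in exactly $m$ steps and $|y|\ge r(m)\ge1$. For such a pair put
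$$T_{m,y}=\{t\in[0,1]:\ |y+S_n(t)-S_m(t)|\ge r(n)\text{ for all }n\ge m\}.$$
These countably many sets cover $\exc(a\sqrt u)\cap[0,1]$. By Lemma \ref{dichotomy} and stationarity, one of them has positive $\haus^{1-\sigma}$ measure with positive probability. Fix that pair $(m,y)$.

Take a path of $m$ steps that goes to $y$ by a shortest route and then moves back and forth between $y$ and a neighbor of larger norm. Along the shortest route its norm after $n$ steps is at least $\sqrt n\ge r(n)$. After that its norm is at least $|y|$. Since $\ln r(n)$ is a convex function of $\sqrt{\ln n}$ and $r(1)=1$, we have $r(n)\le r(m)\le|y|$ for all $n\le m$. So the path has norm at least $r(n)$ at every step $n\le m$.

With positive probability the first $m$ steps of the dynamical walk follow this path for all $t\in[0,1]$. This event is independent of $T_{m,y}$, and on it $T_{m,y}\subset\exc_a$. Thus $\exc_a\cap[0,1]$ has positive $\haus^{1-\sigma}$ measure with positive probability. Ergodicity completes the proof.
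\end{pfof}

\end{document}
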